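\documentclass[12pt]{amsart}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}
\title{Toric Fano blow-ups of a point, without Mori theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Bonavero determined the smooth toric Fano varieties of
dimension $n\geq 3$ having an invariant divisor isomorphic to
$\PP^{n-1}$, and deduced which smooth complete toric varieties become
Fano when a fixed point is blown up. We give a short proof of both
results from the toric ampleness criteria. The divisor determines $n+1$
rays of the fan, and we show that at most two explicit rays can be
added to them. The four resulting choices are the four cases of the
classification.

\section*{Introduction}

Blowing up a point seldom produces a Fano variety, that is, a variety
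with ample anticanonical divisor. In the toric setting this was made
precise by Bonavero \cite{Bon02}, and the purpose of this Note is to
simplify the proof of his theorem. We work over the complex numbers. We
write $T$ for the torus of a toric variety, $B_Y(X)$ for the blow-up of
$X$ with center $Y$, and $\PP(E)$ for the bundle of lines in a vector
bundle $E$.

\begin{theo}[Bonavero]\label{fano}
Let $x$ be a $T$-fixed point of a smooth complete toric variety $X$ of
dimension $n\geq 3$. Then $B_x(X)$ is Fano if and only if either
$X\simeq\PP^n$, or $X\simeq B_{\PP^{n-2}}(\PP^n)$, with linear center,
and $x$ does not lie on the exceptional divisor.
\end{theo}

The exceptional divisor of $B_x(X)$ is a $\PP^{n-1}$ with normal bundle
$\cO(-1)$. Our argument is insensitive to the normal bundle, so it also
gives the general classification of \cite{Bon02}.

\begin{theo}[Bonavero]\label{divisor}
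Let $n\geq 3$. Up to isomorphism, the pairs $(X,D)$ formed by a smooth
toric Fano $n$-fold and an invariant divisor $D\simeq\PP^{n-1}$, with
normal bundle $\cO(d)$, are exactly the following.
\begin{enumerate}
\item[(i)] $X=\PP^n$ and $D$ is a hyperplane; here $d=1$.
\item[(ii)] $X=B_{\PP^{n-2}}(\PP^n)\simeq
\PP(\cO_{\PP^1}\oplus\cO_{\PP^1}(1)^{\oplus n-1})$ and $D$ is a fiber
over $\PP^1$; here $d=0$.
\item[(iii)] $X$ is the bundle $\PP(\cO\oplus\cO(\nu))$ over
$\PP^{n-1}$, where $0\leq\nu\leq n-1$. The divisor $D$ is the section
$\PP(\cO)$, with $d=\nu$, or the section $\PP(\cO(\nu))$, with
$d=-\nu$.
\item[(iv)] $X$ is obtained from the bundle $\PP(\cO\oplus\cO(\nu+1))$
over $\PP^{n-1}$, where $0\leq\nu\leq n-2$, by blowing up a hyperplane
of the section $\PP(\cO)$. The divisor $D$ is the strict transform of
$\PP(\cO)$, with $d=\nu$, or that of $\PP(\cO(\nu+1))$, with
$d=-\nu-1$.
\end{enumerate}
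The varieties $X$ in this list form $2n+1$ isomorphism classes.
\end{theo}

The proof in \cite{Bon02} rests on Reid's toric Mori theory
\cite{Rei83}: one analyzes an extremal contraction of $X$ and, when it
is birational, shows that the target is Fano and repeats the analysis
there. Mori theory also gives non-toric versions of these results
\cite{BCW02}, \cite{Tsu06}, \cite{CD15}. More recently, Pelayo and
Santos \cite{PS23} proved Theorem \ref{fano}, which corresponds to
$d=-1$, in the language of monotone polytopes.

Here we treat all values of $d$ at once by listing the rays of the fan
(Proposition \ref{rays}). This takes one evaluation of a linear form
and two choices of a maximal cone, after which it remains only to
recognize the varieties. We use no extremal ray, no contraction
theorem and no earlier classification. Theorem \ref{fano} needs only
\S\ref{generators} and Section \ref{point}.

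The two ingredients have precedents. Lemma \ref{sum} describes
Batyrev's primitive relations of order two \cite{Bat99}; in the form
used here, it is the smooth case of part of
\cite[Proposition 3.1]{Nil05}. The parallelogram relation in the proof
of Proposition \ref{rays} is the first step of Casagrande's proof of
\cite[Lemma 2.3]{Cas03}, where it is combined with Reid's theorem.
That lemma leads to her bound $\rho_X-\rho_D\leq 3$ on Picard numbers,
which Nill \cite{Nil05} extended by convex geometry. Our observation is
that, for $D\simeq\PP^{n-1}$, this first step already gives the whole
classification. Both ingredients are proved below.

\section{Notation}

The facts in this section are standard; see \cite{Ful93} or
\cite{Oda88}. Let $X$ be a smooth complete toric $n$-fold, with fan
$\Delta$ in a lattice $N$. The primitive vectors of the rays are called
{\em generators}, and $G$ is the set of generators. Those lying in a
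given maximal cone form a basis of $N$. A cone
$\langle g_1,\ldots,g_r\rangle$ of $\Delta$ corresponds to an invariant
subvariety $V(g_1,\ldots,g_r)$, whose blow-up is given by the star
subdivision at the new generator $g_1+\cdots+g_r$. Two distinct
generators are {\em neighbors} if they lie in a common cone.

\smallskip

(A) {\em Crossing a wall.} Let $g$ be a generator of a maximal cone
$\sigma$. The other generators of $\sigma$ lie in exactly one other
maximal cone, whose remaining generator has $g$-coordinate $-1$ in the
basis given by $\sigma$. In particular, if a cone $\tau\in\Delta$ does
not contain a generator $g$, then some maximal cone contains $\tau$
but not $g$.

\smallskip

(B) {\em Ampleness.} For a maximal cone $\sigma$, let
$u_\sigma:N\to\ZZ$ be the linear form equal to $1$ on the generators of
$\sigma$. The divisor $-K_X=\sum_{g\in G}V(g)$ is ample if and only if
$u_\sigma(g)<1$, that is,
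$$u_\sigma(g)\leq 0,$$
for every maximal cone $\sigma$ and every generator $g\notin\sigma$
\cite[\S 3.4]{Ful93}. The maximal cones are then the cones over the
facets of the convex hull of $G$. Hence {\em the fan of a smooth toric
Fano variety is determined by its generators}. Ampleness is also
equivalent to positivity on all invariant curves
\cite[Theorem 2.18]{Oda88}.

\smallskip

(C) {\em Projective spaces as divisors.} The fan of $D=V(e)$ consists
of the images in $N/\ZZ e$ of the cones containing $e$. If
$D\simeq\PP^{n-1}$, this is the usual fan of projective space. Thus $e$
has exactly $n$ neighbors $v_1,\ldots,v_n$, any $n-1$ of them span a
maximal cone with $e$, and
\begin{equation}\label{relation}
v_1+\cdots+v_n+de=0
\end{equation}
for some integer $d$. The normal bundle of $D$ is $\cO(d)$. Indeed, the
$e$-coordinate in the basis $(e,v_2,\ldots,v_n)$ is a character whose
divisor is $D-dV(v_1)$, up to components disjoint from $D$.

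\section{Projective spaces as divisors in toric Fano varieties}

In this section $X$ is a smooth toric Fano variety of dimension
$n\geq3$, the divisor $D=V(e)$ is isomorphic to $\PP^{n-1}$, and
$v_1,\ldots,v_n$ and $d$ are as in (C).

\subsection{The generators of the fan}\label{generators}

\begin{prop}\label{rays}
After renumbering the $v_i$, we have
$$G=\{e,v_1,\ldots,v_n\}\cup S,\qquad\text{where}\quad
S\subseteq\{-e,\ v_1-e\}.$$
\end{prop}

The Fano condition enters the proof only through the next lemma.

\begin{lemm}\label{sum}
Let $a$ and $b$ be generators lying in no common cone, with
$a+b\neq0$. Then $a+b$ is a generator, and every maximal cone
containing $a+b$ contains $a$ or $b$.
\end{lemm}

\begin{proof}
Let $\sigma$ be any maximal cone containing $a+b$. In the basis given
by $\sigma$, the coordinates of $a+b$ are non-negative integers, not
all zero, with sum $u_\sigma(a)+u_\sigma(b)$. Since $\sigma$ does not
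contain both $a$ and $b$, this sum is at most $1$ by (B), so it equals
$1$. Therefore $a+b$ is a generator of $\sigma$. Moreover one of
$u_\sigma(a)$, $u_\sigma(b)$ is positive, so $a$ or $b$ lies in
$\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rays}]
Let $w$ be a generator other than $\pm e,v_1,\ldots,v_n$. It is not a
neighbor of $e$, so $e+w$ is a generator by Lemma \ref{sum}. By (A),
some maximal cone contains $e+w$ but not $w$. By the lemma, this cone
contains $e$. Hence $e+w$ is a neighbor of $e$, that is, $w=v_i-e$ for
some $i$.

Suppose that $w'=v_j-e$ is a second such generator. As $n\geq3$, the
cone $\langle v_i,v_j\rangle$ belongs to $\Delta$. By (A), some maximal
cone contains $v_i$ and $v_j$ but not $e$. By the lemma, this cone
contains $w$ and $w'$. Four of its generators then satisfy
$v_i-w=v_j-w'$, contradicting their linear independence.
\end{proof}

The second paragraph requires $n\geq 3$: for the del Pezzo surface of
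degree $6$, both $v_1-e$ and $v_2-e$ are generators.

\subsection{Proof of Theorem \ref{divisor}}

From now on we put $w=v_1-e$, whether or not it is a generator. It is
distinct from $\pm e,v_1,\ldots,v_n$, and \eqref{relation} can be
rewritten as
\begin{equation}\label{relation2}
w+v_2+\cdots+v_n+(d+1)e=0.
\end{equation}

\begin{prop}\label{range}
One of the following holds:
\begin{enumerate}
\item[(i)] $S=\emptyset$ and $d=1$;
\item[(ii)] $S=\{w\}$ and $d=0$;
\item[(iii)] $S=\{-e\}$ and $1-n\leq d\leq n-1$;
\item[(iv)] $S=\{-e,w\}$ and $1-n\leq d\leq n-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $-e\notin G$. By (A), there is a maximal cone
$\langle g,v_2,\ldots,v_n\rangle$ where $g\in\{v_1,w\}$ has
$e$-coordinate $-1$ in the basis $(e,v_2,\ldots,v_n)$. If $w\notin G$,
then $g=v_1$, and $d=1$ by \eqref{relation}. If $w\in G$, then Lemma
\ref{sum} applied to $e+w=v_1$ excludes $g=v_1$. So $g=w$, and $d=0$ by
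\eqref{relation2}.

Assume that $-e\in G$. If $n$ distinct generators add up to $mg$, where
$g$ is a further generator, then $m\leq n-1$: take a maximal cone
$\sigma$ containing $g$, which misses one of the $n$ summands, and
apply $u_\sigma$. With $g=\pm e$, relation \eqref{relation} gives
$|d|\leq n-1$. If $w\in G$, relation \eqref{relation2} also gives
$d+1\leq n-1$.
\end{proof}

\begin{lemm}\label{models}
The varieties listed in Theorem {\rm\ref{divisor}} are Fano, and the
listed divisors have the stated normal bundles.
\end{lemm}

\begin{proof}
Case (i) is clear. In case (ii), the variety is a divisor of bidegree
$(1,1)$ in $\PP^n\times\PP^1$, so $-K=\cO(n,1)$, and a fiber has
trivial normal bundle.

The disjoint sections $\PP(\cO)$ and $\PP(\cO(k))$ of
$\PP(\cO\oplus\cO(k))$ have normal bundles of degrees $k$ and $-k$.
Blowing up a hyperplane of the first lowers its normal degree by one.
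This gives the stated degrees $d_1,d_2\geq 1-n$ for the two divisors
$D_1,D_2$ named in (iii) or (iv). In both cases
$$-K=D_1+D_2+nH,$$
where $H$ is the pull-back of the hyperplane class of $\PP^{n-1}$. The
restriction of $-K$ to $D_i$ is $\cO(n+d_i)$, which is ample. An
irreducible curve not contained in $D_1\cup D_2$ has non-negative
intersection with each of the three terms. Its intersection with $H$ is
positive unless it is a component of a fiber over $\PP^{n-1}$, and
every such component meets $D_1$ or $D_2$. So $-K$ is ample by (B).
\end{proof}

In each case of Proposition \ref{range}, we now construct a fan with
set of generators $G$ which defines a variety of the list. By Lemma
\ref{models} and (B), this fan must be $\Delta$.

\begin{itemize}
\item {\em Case} (i). Since $e+v_1+\cdots+v_n=0$, we have the
generators of $\PP^n$, and $V(e)$ is a hyperplane.

\item {\em Case} (ii). Since $e+w+v_2+\cdots+v_n=0$ and $v_1=e+w$, we
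have the generators of the blow-up of $\PP^n$ along $V(e,w)$. The
divisor $V(e)$ is the strict transform of a hyperplane containing the
center, hence a fiber over $\PP^1$.

\item {\em Case} (iii). Take the maximal cones spanned by one of
$\pm e$ and $n-1$ of the $v_i$. They define a $\PP^1$-bundle over
$\PP^{n-1}$ with disjoint sections $V(e)$ and $V(-e)$, of normal
degrees $d$ and $-d$ by (C). This is $\PP(\cO\oplus\cO(\nu))$ with
$\nu=|d|$.

\item {\em Case} (iv). If $d<0$, put $\nu=-d-1$. The preceding
construction gives $\PP(\cO\oplus\cO(\nu+1))$ with $V(-e)=\PP(\cO)$,
and blowing up $V(-e,v_1)$ adds the missing generator $w$. If
$d\geq0$, put $\nu=d$ and make the same construction with $w$ in place
of $v_1$. By \eqref{relation2}, it gives $\PP(\cO\oplus\cO(\nu+1))$
with $V(e)=\PP(\cO)$, and blowing up $V(e,w)$ adds the missing
generator $v_1$. In both cases $0\leq\nu\leq n-2$.
\end{itemize}

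Thus $(X,D)$ is in the list. Conversely, as $d$ runs through the values
in Proposition \ref{range}, these constructions realize every listed
pair as a toric variety with an invariant divisor, since all choices of
linear subspaces or fibers are equivalent under linear changes of
coordinates. These varieties are Fano by Lemma \ref{models}.

Finally, the list contains $1+1+n+(n-1)=2n+1$ varieties, which we must
distinguish. Isomorphic smooth complete toric varieties have isomorphic
fans, because $T$ is a maximal torus of the linear algebraic group
$\operatorname{Aut}(X)$ (Demazure; see \cite[\S3.4]{Oda88}) and maximal
tori are conjugate. Reduction modulo $e$ shows that no two generators
other than $\pm e$ are opposite. So the number of generators and the
existence of an opposite pair determine the case, and the normal
degrees of $V(\pm e)$ determine $\nu$.\qed

\section{Proof of Theorem \ref{fano}}\label{point}

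Let $\Lambda\subset\PP^n$ be a linear subspace of codimension two and
let $p\notin\Lambda$ be a point. The projections from $p$ and from
$\Lambda$ give embeddings
$$B_p(\PP^n)\subset\PP^n\times\PP^{n-1},\qquad
B_p(B_\Lambda(\PP^n))\subset\PP^n\times\PP^{n-1}\times\PP^1.$$
By the canonical bundle formula for a blow-up, the anticanonical
bundles are the restrictions of $\cO(2,n-1)$ and $\cO(1,n-1,1)$. Both
varieties are therefore Fano, which proves the ``if'' part.

Now suppose that $B_x(X)$ is Fano, and write $x=V(v_1,\ldots,v_n)$. The
exceptional divisor corresponds to $e=v_1+\cdots+v_n$, whose neighbors
are the $v_i$. By Proposition \ref{rays}, after renumbering, the only
other possible generators of $B_x(X)$ are
$$-e=-(v_1+\cdots+v_n)\qquad\text{and}\qquad
v_1-e=-(v_2+\cdots+v_n).$$
The fan is complete, so some generator has negative $v_1$-coordinate;
hence $-e$ occurs. Consider $\PP^n$ with generators
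$-e,v_1,\ldots,v_n$, and put $p=V(v_1,\ldots,v_n)$ and
$\Lambda=V(-e,v_1)$, so that $p\notin\Lambda$. Then $B_x(X)$ has the
same generators as $B_p(\PP^n)$ or as $B_p(B_\Lambda(\PP^n))$, and
therefore the same fan by (B). Undoing the subdivision at $e$
identifies $(X,x)$ with $(\PP^n,p)$ or with
$(B_\Lambda(\PP^n),p)$.\qed

\end{document}
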